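\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofof}[1]
  {\smallskip\noindent\textbf{Proof of #1.}\ }
  {\nobreak\hfill$\square$\par\smallskip}

\newcommand{\Rp}{\mathbb{R}^{+}}
\newcommand{\Mp}{\mathcal{M}_{+}(\Rp)}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\nsup}[1]{\|#1\|_{\infty}}
\newcommand{\nlip}[1]{\|#1\|_{1,\infty}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title{Splitting-Particle Methods for Structured Population Models:\\
A Direct Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

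\maketitle

\begin{abstract}
We give a short proof of the error estimate of Carrillo, Gwiazda and Ulikowska
for the splitting-particle approximation of structured population models in the
flat metric. On each time step we insert one explicit test function into the
weak formulation and subtract the formula defining the scheme. This yields the
recursion for the error at once. No semigroup, splitting estimate, stability
theorem or auxiliary scheme is needed. The estimate is obtained in full, with
the reconstruction steps, and it persists when the characteristics are computed
by a Runge--Kutta method.
\end{abstract}

\section{Introduction}

A structured population model follows the distribution of individuals over a
state variable $x\ge0$, such as age, size or a heritable trait. Individuals
change their state, die, and produce offspring, at rates that may depend on the
whole population. If the distribution at time $t\in[0,T]$ is a nonnegative
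measure $\mu(t)$ on $\Rp=[0,\infty)$, these processes lead to
\begin{equation}\label{eq}
\partial_t\mu+\partial_x\big(b(t,\mu)\mu\big)=F(t,\mu),\qquad \mu(0)=\mu_o,
\end{equation}
where
\[
F(t,\mu)=-c(t,\mu)\mu+\int_{\Rp}\eta(t,\mu)(y)\dd\mu(y),\qquad
\eta(t,\mu)(y)=\sum_{p=1}^{r}\beta_p(t,\mu)(y)\,\delta_{\bar x_p(y)} .
\]
Here $b$ is the speed of development and $c$ is the death rate. A parent in
state $y$ has offspring in state $\bar x_p(y)$ at rate $\beta_p$. Writing
$\pair{\sigma}{f}=\int_{\Rp}f\dd\sigma$, the signed measure $F(t,\nu)$ is thus
defined by
\begin{equation}\label{F}
\pair{F(t,\nu)}{f}=\Big\langle\nu,\;-c(t,\nu)f
+\sum_{p=1}^{r}\beta_p(t,\nu)\,f\circ\bar x_p\Big\rangle .
\end{equation}

Well-posedness of such models in the flat metric was established in
\cite{GLM,CCGU,CCC}; see the monograph \cite{book} for the general theory. In
this setting it is natural to approximate solutions by sums of Dirac measures.
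The classical method of this kind is the Escalator Boxcar Train \cite{Roos},
whose convergence was shown in \cite{BCS}. Carrillo, Gwiazda and Ulikowska
\cite{CGU} introduced a splitting-particle scheme for the general equation
\eqref{eq}, and their main result \cite[Theorem 3.2]{CGU} bounds its error.

Their proof introduces an auxiliary scheme, in which the transport and the
reaction are solved exactly, and two further solutions with frozen coefficients.
It compares these by means of the splitting estimates of \cite{CG,CCGU} and the
continuous dependence theorem of \cite{CCGU}. It then returns to the actual
scheme through the error theory of Euler's method. Later analyses of related
schemes also rest on semigroup theory. The rates in \cite{GJMU} come from a
tangential inequality for the Lipschitz semiflow of the equation, those in
\cite{GOU} from a refined stability theorem, and those in \cite{LDGMM} from
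Lipschitz semigroups for the two subproblems and an abstract splitting theorem.

In this work we compare the scheme with the exact solution directly. The
obstacle to doing so is that the flat metric controls only one derivative of a
test function $\phi$. A Taylor expansion of $\phi$ along a characteristic
therefore has no second order remainder. We avoid the expansion by testing the
equation on $[t_k,t_{k+1}]$ with
\[
u(t,x)=\phi\big(x+(t_{k+1}-t)\,v(x)\big),
\]
where $v$ is a local average of the velocity used by the scheme. This function
solves the backward transport equation up to a small residual, which involves
$\phi'$ only. The new error is then a sum of five terms, each bounded by
inspection. Apart from the definitions, the proof uses only calculus and
Gronwall's inequality.

The ideas behind this argument have a history. Testing with a solution of the
backward equation is Holmgren's duality method, which is applied to population
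models in \cite{GLM,DGMS}. A solution of the continuity equation is compared
with its image under $x\mapsto x+hv(x)$ in \cite[Proposition 8.4.6]{AGS}, with
an error $o(h)$. The reaction is treated as a Lipschitz source term in
\cite{CCC,PR}, and the average we use is Steklov's. Our contribution is the
observation that the explicit function $u$ can replace both the dual problem and
all intermediate solutions in the analysis of the fully discrete scheme.

Section \ref{method} recalls the scheme, the metric and the reconstruction
procedure. Section \ref{conv} contains the assumptions, the error estimate and
its proof. For numerical experiments we refer to \cite[Section 4]{CGU}.

\section{Particle Method}\label{method}

\subsection{General Description}\label{GD}

Let $\Mp$ be the set of finite nonnegative Radon measures on $\Rp$, and let
$M_\nu=\nu(\Rp)$ be the mass of $\nu$. Fix $N\in\mathbb N$ and put
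$h=\Delta t=T/N$ and $t_k=kh$. The scheme starts from an approximation
$\mu_{t_0}=\mathcal R(\mu_o)$ of the initial datum by Dirac measures, where
$\mathcal R$ is a reconstruction as in Subsection \ref{rec}. Given
$\mu_{t_k}=\sum_i m^i\delta_{x^i}$, one step consists of the following
operations.

First, the particles are transported. Let $b_k=b(t_k,\mu_{t_k})$, and let
$X_k(x)$ be the value at time $h$ of the solution of $\dot y=b_k(y)$, $y(0)=x$.
Set
\[
\mu_k^1=\sum_i m^i\delta_{X_k(x^i)} .
\]
Second, deaths and births are accounted for by an explicit Euler step,
\[
\mu_k^2=\mu_k^1+h\,F(t_k,\mu_k^1).
\]
In terms of particles, a mass $m$ located at $y$ is multiplied by
$1-h\,c(t_k,\mu_k^1)(y)$, and it adds the mass $h\,\beta_p(t_k,\mu_k^1)(y)\,m$
at $\bar x_p(y)$ for each $p$. This is the update of
\cite[Subsection 2.1]{CGU}. Together, the two operations read
\begin{equation}\label{scheme}
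\pair{\mu_k^2}{\phi}=\pair{\mu_{t_k}}{\phi\circ X_k}
+h\,\pair{F(t_k,\mu_k^1)}{\phi}.
\end{equation}
Finally, $\mu_{t_{k+1}}=\mathcal R(\mu_k^2)$ if a reconstruction is performed
at $t_{k+1}$, and $\mu_{t_{k+1}}=\mu_k^2$ otherwise.

The coefficients and $\mathcal R$ take nonnegative measures as arguments, so the
scheme is defined only while $\mu_k^2\ge0$. As in \cite{CGU}, this is understood
whenever we speak of the numerical solution. It is automatic if $\beta_p\ge0$
and $hc\le1$. No other condition on $h$ is imposed.

\subsection{Distances between measures}

For $f:\Rp\to\mathbb R$ let $\nlip{f}=\max\{\nsup{f},\Lip f\}$. Call $\phi$
\emph{admissible} if $\phi\in\mathbf C^1(\Rp)$ and $\nlip{\phi}\le1$. The flat
metric on $\Mp$ is
\[
\rho_F(\nu,\nu')=\sup\{\pair{\nu-\nu'}{\phi}\;:\;\phi\text{ admissible}\}.
\]
For a bounded Lipschitz function $f$ and $\epsilon>0$, the average
$f^\epsilon(x)=\frac1\epsilon\int_x^{x+\epsilon}f(y)\dd y$ has derivative
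$(f(x+\epsilon)-f(x))/\epsilon$. Hence
\begin{equation}\label{average}
f^\epsilon\in\mathbf C^1(\Rp),\qquad \nlip{f^\epsilon}\le\nlip{f},\qquad
\nsup{f^\epsilon-f}\le\epsilon\Lip f .
\end{equation}
Using $f^\epsilon$ in the definition of $\rho_F$ and letting $\epsilon\to0$, we
obtain
\begin{equation}\label{dual}
|\pair{\nu-\nu'}{f}|\le\nlip{f}\;\rho_F(\nu,\nu').
\end{equation}

\subsection{Measure Reconstruction}\label{rec}

A reconstruction replaces $\nu\in\Mp$ by a finite sum $\mathcal R(\nu)\in\Mp$ of
Dirac measures with the same total mass. It uses $\bar M_o$ atoms at time $0$
and $\bar M$ atoms at later times. Following \cite{CGU}, we denote by
$E_I(\bar M_o)$ and $E_R(\bar M)$ upper bounds for the Wasserstein distance
$W_1(\nu/M_\nu,\mathcal R(\nu)/M_\nu)$ in these two cases. The fixed-location
and fixed-equal mass procedures of \cite[Subsection 2.3]{CGU} are examples, but
the way $\mathcal R$ is constructed plays no role below.

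If $\gamma$ is a coupling of the two normalized measures and $\phi$ is
admissible, then
\[
\pair{\nu-\mathcal R(\nu)}{\phi}
=M_\nu\int\big(\phi(x)-\phi(y)\big)\dd\gamma(x,y)
\le M_\nu\int|x-y|\dd\gamma(x,y).
\]
Taking the infimum over $\gamma$ and the supremum over $\phi$ gives
\begin{equation}\label{recon}
\rho_F(\mu_o,\mu_{t_0})\le M_{\mu_o}E_I(\bar M_o),\qquad
\rho_F\big(\mu_k^2,\mathcal R(\mu_k^2)\big)\le M_{\mu_k^2}E_R(\bar M).
\end{equation}
These bounds are trivial for the zero measure.

\section{Convergence Results}\label{conv}

\subsection{Assumptions and weak formulation}

We assume that there are $L>0$ and $0<\alpha\le1$ such that each of the
coefficients $g\in\{b,c,\beta_1,\dots,\beta_r\}$ satisfies
\begin{equation}\label{A1}
\nlip{g(t,\nu)}\le L,\qquad
\nsup{g(t,\nu)-g(s,\nu')}\le L\big(|t-s|^\alpha+\rho_F(\nu,\nu')\big)
\end{equation}
for all $s,t\in[0,T]$ and $\nu,\nu'\in\Mp$, and that
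\begin{equation}\label{A2}
b(t,\nu)(0)\ge0,\qquad \bar x_p:\Rp\to\Rp,\qquad \Lip\bar x_p\le L .
\end{equation}
In particular, $X_k$ is well defined and maps $\Rp$ into itself. These
conditions follow from assumptions (3.1)--(3.4) of \cite{CGU}, where the second
inequality in \eqref{A1} is required in the stronger norm $\nlip{\cdot}$.

As in \cite[Definition 2.2]{CCGU}, a solution of \eqref{eq} is a narrowly
continuous map $\mu:[0,T]\to\Mp$ with $\mu(0)=\mu_o$ such that
\begin{equation}\label{weak}
\Big[\pair{\mu(t)}{u(t)}\Big]_{t=s_1}^{t=s_2}
=\int_{s_1}^{s_2}\Big(\pair{\mu(t)}{\partial_tu+b(t,\mu(t))\,\partial_xu}
+\pair{F(t,\mu(t))}{u(t)}\Big)\dd t
\end{equation}
for $[s_1,s_2]=[0,T]$ and every $\mathbf C^1$ function $u$ on
$[s_1,s_2]\times\Rp$ that is bounded together with its first derivatives. The
identity then holds on every subinterval $[s_1,s_2]$. To see this, multiply $u$
by smooth cut-offs in time, supported in $(s_1,s_2)$ and increasing to $1$, and
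use the continuity of $t\mapsto\pair{\mu(t)}{u(t)}$.

We need two bounds on the source term.

\begin{lemma}\label{source}
Let $\Lambda=(r+1)L(L+2)$. For $f$ bounded and continuous and $\phi$ admissible,
\begin{align}
|\pair{F(t,\nu)}{f}|&\le\Lambda M_\nu\nsup{f},\label{F1}\\
|\pair{F(t,\nu)-F(s,\nu')}{\phi}|
&\le\Lambda(1+M_\nu)\big(|t-s|^\alpha+\rho_F(\nu,\nu')\big).\label{F2}
\end{align}
\end{lemma}

\begin{proofof}{Lemma \ref{source}}
Inequality \eqref{F1} is immediate from \eqref{F}. For \eqref{F2}, let
$w_{t,\nu}=-c(t,\nu)\phi+\sum_p\beta_p(t,\nu)\,\phi\circ\bar x_p$ and write
\[
\pair{F(t,\nu)-F(s,\nu')}{\phi}
=\pair{\nu}{w_{t,\nu}-w_{s,\nu'}}+\pair{\nu-\nu'}{w_{s,\nu'}} .
\]
By \eqref{A1}--\eqref{A2}, we have
$\nsup{w_{t,\nu}-w_{s,\nu'}}\le\Lambda(|t-s|^\alpha+\rho_F(\nu,\nu'))$ and
$\nlip{w_{s,\nu'}}\le\Lambda$. The claim follows from \eqref{dual}.
\end{proofof}

\subsection{Error estimates in $\rho_F$}

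\begin{theorem}\label{main}
Assume \eqref{A1}--\eqref{A2}. Let $\mu$ solve \eqref{eq}, and let $\mu_{t_m}$,
$0\le m\le N$, be the numerical solution of Subsection {\rm\ref{GD}}. If $j$
reconstructions are performed at the times $t_1,\dots,t_m$, then
\begin{equation}\label{estimate}
\rho_F\big(\mu_{t_m},\mu(t_m)\big)\le
C\big(\Delta t+(\Delta t)^\alpha+E_I(\bar M_o)+j\,E_R(\bar M)\big),
\end{equation}
where $C$ depends only on $L$, $r$, $T$ and $M_{\mu_o}$.
\end{theorem}

\begin{remark}
Reconstructing every $n$ steps and taking $m=jn$ gives
{\rm\cite[Theorem 3.2]{CGU}}. The term $\Delta t$ is kept only to match that
statement, since $\Delta t\le\max\{1,T\}(\Delta t)^\alpha$.
\end{remark}

\begin{proofof}{Theorem \ref{main}}
Put $e_k=\rho_F(\mu(t_k),\mu_{t_k})$. The letter $C$ denotes constants depending
only on $L$, $r$, $T$ and $M_{\mu_o}$. We freely use $h\le Ch^\alpha$.

\smallskip\noindent
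\textbf{Step 1: A priori bounds.}\quad
Take $u=1$ in \eqref{weak} and $\phi=1$ in \eqref{scheme}. By \eqref{F1},
\[
M_{\mu(t)}\le M_{\mu_o}+\Lambda\int_0^tM_{\mu(s)}\dd s,\qquad
M_{\mu_{t_{k+1}}}=M_{\mu_k^2}\le(1+\Lambda h)M_{\mu_{t_k}},
\]
so all masses are at most $e^{\Lambda T}M_{\mu_o}$. Taking for $u$ an admissible
function of $x$ alone now gives $\rho_F(\mu(t),\mu(s))\le C|t-s|$. Since
$\nlip{b_k}\le L$, the characteristics satisfy
\begin{equation}\label{char}
|X_k(x)-x|\le Ch,\qquad |X_k(x)-x-h\,b_k(x)|\le Ch^2,
\end{equation}
and the first inequality gives $\rho_F(\mu_k^1,\mu_{t_k})\le Ch$.

Fix $k$ and an admissible $\phi$. For $t\in[t_k,t_{k+1}]$, the bounds above show
that both $\mu_{t_k}$ and $\mu_k^1$ lie within distance $e_k+Ch$ of $\mu(t)$.
Hence, by \eqref{A1} and \eqref{F2},
\begin{equation}\label{freeze}
\nsup{b(t,\mu(t))-b_k}+|\pair{F(t,\mu(t))-F(t_k,\mu_k^1)}{\phi}|
\le C(e_k+h^\alpha).
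\end{equation}

\smallskip\noindent
\textbf{Step 2: The test function.}\quad
Extend $\phi$ to $x<0$ by its tangent line at $0$, so that
$\phi\in\mathbf C^1(\mathbb R)$ and $|\phi'|\le1$. Let $v$ be the average
\eqref{average} of $b_k$ with $\epsilon=h$. Then $v\in\mathbf C^1(\Rp)$,
$\nlip{v}\le L$ and $\nsup{v-b_k}\le Lh$. On $[t_k,t_{k+1}]\times\Rp$ define
\[
u(t,x)=\phi\big(x+(t_{k+1}-t)\,v(x)\big).
\]
This function is $\mathbf C^1$ with bounded derivatives, and $u(t_{k+1})=\phi$.
Moreover,
\begin{equation}\label{u1}
\nsup{u(t)-\phi}\le Lh,\qquad \nlip{u(t)}\le1+Lh,\qquad
\nsup{u(t_k)-\phi\circ X_k}\le Ch^2,
\end{equation}
where the last bound follows from \eqref{char} and $\nsup{v-b_k}\le Lh$. Writing
$b$ for $b(t,\mu(t))$, the chain rule and \eqref{freeze} give
\begin{equation}\label{u2}
|\partial_tu+b\,\partial_xu|\le\big|\,b-v+(t_{k+1}-t)\,b\,v'\big|
\le|b-b_k|+Lh+L^2h\le C(e_k+h^\alpha).
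\end{equation}

\smallskip\noindent
\textbf{Step 3: Error of one step.}\quad
Insert $u$ into \eqref{weak} on $[t_k,t_{k+1}]$ and subtract \eqref{scheme}:
\begin{align*}
\pair{\mu(t_{k+1})-\mu_k^2}{\phi}
={}&\pair{\mu(t_k)-\mu_{t_k}}{u(t_k)}
+\pair{\mu_{t_k}}{u(t_k)-\phi\circ X_k}\\
&+\int_{t_k}^{t_{k+1}}\pair{F(t,\mu(t))}{u(t)-\phi}\dd t
+\int_{t_k}^{t_{k+1}}\pair{\mu(t)}{\partial_tu+b\,\partial_xu}\dd t\\
&+\int_{t_k}^{t_{k+1}}\pair{F(t,\mu(t))-F(t_k,\mu_k^1)}{\phi}\dd t .
\end{align*}
The first term is at most $(1+Lh)e_k$ by \eqref{u1}. The second and third are at
most $Ch^2$ by \eqref{u1} and \eqref{F1}. The fourth and fifth are at most
$Ch(e_k+h^\alpha)$ by \eqref{u2} and \eqref{freeze}, respectively. Taking the
supremum over $\phi$, we conclude that
\begin{equation}\label{onestep}
\rho_F\big(\mu(t_{k+1}),\mu_k^2\big)\le(1+Ch)\,e_k+Ch^{1+\alpha}.
\end{equation}

\smallskip\noindent
\textbf{Step 4: Summation.}\quad
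Let $\theta_k=1$ if a reconstruction is performed at $t_{k+1}$, and $\theta_k=0$
otherwise. By \eqref{recon} and \eqref{onestep},
\[
e_0\le CE_I(\bar M_o),\qquad
e_{k+1}\le(1+Ch)\,e_k+Ch^{1+\alpha}+C\theta_kE_R(\bar M).
\]
Since $mh\le T$ and $\theta_0+\dots+\theta_{m-1}=j$, iteration yields
\[
e_m\le Ce^{CT}\big(E_I(\bar M_o)+Th^\alpha+j\,E_R(\bar M)\big),
\]
which proves \eqref{estimate}.
\end{proofof}

\begin{remark}
When all offspring are born in one state, {\rm\cite[Subsection 2.1]{CGU}} also
allows the masses to be updated by solving a linear system $\dot m=Am$ with
frozen coefficients, instead of taking an Euler step. The theorem holds for this
variant too. The matrix $A$ has $\ell^1$ operator norm at most $\Lambda$,
whatever the number of particles. Hence the mass grows at most by the factor
$e^{\Lambda h}$ in each step, and
\[
\|e^{hA}-I-hA\|_{\ell^1\to\ell^1}\le e^{\Lambda h}-1-\Lambda h\le Ch^2 .
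\]
The bounds of Step {\rm1} are therefore unchanged, and \eqref{scheme} holds for
admissible $\phi$ up to an error $Ch^2$, which is absorbed in \eqref{onestep}.
\end{remark}

\begin{remark}
The map $X_k:\Rp\to\Rp$ enters the proof only through \eqref{char}. These bounds
also hold for one step of any consistent explicit Runge--Kutta method whose
stages and output lie in $\Rp$. Indeed, such a step has the form
$x+h\sum_i\omega_i\,b_k(y_i)$ with $\sum_i\omega_i=1$ and $|y_i-x|\le Ch$. Thus
\eqref{estimate} remains true, with $C$ depending also on the method, for the
fourth order integrator used in the simulations of {\rm\cite{CGU}}.
\end{remark}

\end{document}
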